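\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ldist}{\mathcal{L}_{\mathrm{dist}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}

\title{The Local Equivalence of Random Reed--Solomon Codes\\ and Random Linear Codes Has a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levi, Mosheiff and Shagrithaya showed that, over a large alphabet, random Reed--Solomon codes and random linear codes have the same threshold rate for every local coordinate-wise linear property. We give a short, self-contained proof of both directions of their theorem, with stronger probability bounds than those of the original statement.

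Earlier proofs track a random process through a recursion on subspaces and quotients over a function field. We replace this recursion by two observations. First, moving one evaluation point costs only one unit of degree. When the points are indeterminates, this reduces the problem to counting unknowns and equations over the base field. Second, random points can do much worse than indeterminates only if an unlikely event occurs at each index of a long decreasing sequence. The proof uses only linear algebra and the fact that a nonzero polynomial has few roots.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{linear code} of length $n$ is a subspace $\cC\subseteq\F_q^n$, and its elements are called \emph{codewords}. Given an integer $1\le k\le n$, we consider two ways to draw such a code at random.
\begin{enumerate}
\item To obtain a \emph{random linear code (RLC)}, draw a uniform matrix $B\in\F_q^{(n-k)\times n}$ and let $\cC=\ker B$.
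\item To obtain a \emph{random Reed--Solomon (RS) code}, draw a uniform $\alpha=(\alpha_1,\dots,\alpha_n)\in\F_q^n$ and let
\[
\cC=\{(f(\alpha_1),\dots,f(\alpha_n))\mid f\in\F_q[X],\ \deg f<k\}.
\]
\end{enumerate}
In both cases we call $R=k/n$ the \emph{rate}, even though some draws give a code whose dimension is not $k$.

The second ensemble uses much less randomness than the first. Nevertheless, Levi, Mosheiff and Shagrithaya \cite{LMS25} showed that for large $q$ the two have the same threshold rate for every \emph{local coordinate-wise linear (LCL) property}. Such a property asks for $b$ distinct codewords whose entries obey prescribed linear constraints at each coordinate. Failure of list-decodability and failure of list-recoverability are the main examples.

\subsection{Our Contributions}

We give a new proof of the threshold theorem for random RS codes, which is the main theorem of \cite{LMS25}. Both sides of the threshold follow from a single bound on the dimension of a space of polynomials (Proposition~\ref{prop:dim}). The proof of this bound needs no induction on rank, no evolving potential function and no quotient maps with polynomial entries.

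Our statement, Theorem~\ref{thm:RS}, implies the original one throughout its range of parameters (Remark~\ref{rem:original}). We also include the short argument for RLCs, so the whole equivalence is proved here without appeal to any outside result.

\subsection{Local Properties as Interpolation Problems}

A $b$-tuple of RS codewords comes from one polynomial $P$ of degree less than $k$ with coefficients in $\F_q^b$. The constraints take the form $P(\alpha_i)\in V_i$, for given subspaces $V_i\subseteq\F_q^b$. If we restrict the coefficients of $P$ to a subspace $U\subseteq\F_q^b$ and subtract the number of equations from the number of unknowns, we get a lower bound on the dimension of the solution space. Let $\Phi(k)$ be the best such bound. We show that it is nearly tight, in two steps.

\paragraph{Indeterminate points.}
Replace the $\alpha_i$ by indeterminates $Y_i$, and let $W_d$ be the space of values $P(0)$ of solutions of degree less than $d$. These spaces increase with $d$ and have dimension at most $b$, so $W_d=W_{d+1}$ for some $d$ between $k$ and $k+b$. Multiplication by $1-X/Y_i$ makes any polynomial satisfy the $i$-th constraint. It preserves the other constraints and the value at $0$, and it raises the degree by one. It follows that $W_d$ does not change when a point is moved, so $W_d$ is spanned by a subspace $U$ of $\F_q^b$. For this $U$, the count of unknowns minus equations turns out to be exact.

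\paragraph{Random points.}
Substitute $\alpha_1,\alpha_2,\dots$ for the indeterminates, one at a time. Call a step \emph{faulty} if it pushes the dimension of the solution space above a chosen limit. Any given step is unlikely to be faulty. If step $t$ is faulty, delete the $t$-th constraint and start again. The new system has at least as many solutions and does not involve $\alpha_t$, so it exceeds the limit strictly before step $t$. Repeating this produces a decreasing sequence of faulty steps, and there are few enough such sequences for a union bound.

\subsection{Background}

\subsubsection{Earlier Proofs of the Equivalence}

Thresholds for local properties of RLCs originate in \cite{MRRSW20}, and \cite{LMS25} adapted them to large alphabets. Below the threshold, \cite{LMS25} treat RS codes by exposing the evaluation points in turn while tracking a potential for subspaces of $\F_q(X)^b$. When some potential becomes too large, they recurse on the subspace and on its quotient. This requires new polynomial constraints with controlled degrees.

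Goyal, Guruswami, Sun and Wootters \cite{GGSW26} refine the analysis of the same process. For $b$-local properties at distance $\eps$ below the threshold, they improve the exponent of the failure probability from $\eps n/(2b)$ to $\eps n/2$, and the constant in its base from $b^{O(b)}$ to $O(b)$. Our quantitative gain over \cite{LMS25} on this side is therefore essentially already theirs. Yuan and Zhu \cite{YZ26} extend the recursive argument to one-point algebraic geometry codes.

Both \cite{GGSW26} and \cite{YZ26} point out a gap in the above-threshold argument of \cite{LMS25}. Both repair it by applying the below-threshold result to subcodes along a chain of quotients. We need no such chain. These two papers also cover settings that we do not treat, including prescribed row spans, subspace design codes (see also \cite{BCDZ25}) and curves of positive genus.

\subsubsection{Sources of the Ideas}

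The framework, the potential and the arguments of Section~\ref{sec:RLC} are those of \cite{LMS25}. The final count above the threshold, which compares a solution space with its subspaces of solutions having two equal codewords, appears in \cite{LMS25} and, in the form used here, in \cite{YZ26}.

Proving a statement for indeterminate points and then specializing is the approach of \cite{BGM23,GZ23,AGL24} to list-decoding. There the first step rests on the GM-MDS theorem \cite{Lov18,YH19}, which we do not use. Faulty indices, and the idea of deleting them and starting again, are due to Guo and Zhang \cite{GZ23}. Alrabiah, Guruswami and Li \cite{AGL24} reached linear field size by controlling the order in which such indices appear. In those works a fault is the vanishing of a chosen minor. We define it through the rank, and this makes the indices decrease automatically.

Our argument for indeterminate points is modeled on the proof of the Grauert--M\"ulich theorem \cite{GM75,OSS80}, in which a gap in the generic splitting type of a vector bundle forces a subbundle to descend. Multiplication by a linear factor takes the place of the differential argument used there, and it works in every characteristic. No knowledge of vector bundles is needed below.

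\subsection{Open Problems}

Lemma~\ref{lem:generic} loses an additive $b$ in the degree, and Example~\ref{ex:shift} shows that some loss is necessary. We do not know the optimal amount. It would also be interesting to adapt the lemma to curves of positive genus, since its proof uses translations of the affine line.

\section{Preliminaries}

\subsection{General Notation}

We write $[n]=\{1,\dots,n\}$. Throughout, $k=Rn$ is an integer with $1\le k\le n$. A code \emph{contains} an $n\times b$ matrix if all columns of the matrix are codewords.

For $1\le u<v\le b$, let $H_{uv}=\{x\in\F_q^b\mid x_u=x_v\}$. Let $\Ldist$ be the set of subspaces of $\F_q^b$ that lie in no $H_{uv}$. A matrix has pairwise distinct columns exactly when its row span belongs to $\Ldist$.

We regard a $b$-tuple of polynomials as one polynomial with vector coefficients. For a vector space $U$, we write $U[X]_{<d}$ for the space of polynomials of degree less than $d$ with coefficients in $U$.

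\subsection{Local Coordinate-Wise Linear Properties and Their Thresholds}

The following notions are from \cite{LMS25}. A \emph{$b$-local profile} is a sequence $\cV=(V_1,\dots,V_n)$ of subspaces of $\F_q^b$. A matrix in $\F_q^{n\times b}$ \emph{satisfies} $\cV$ if its $i$-th row lies in $V_i$ for all $i$. A code \emph{contains} $\cV$ if it contains a matrix that satisfies $\cV$ and has pairwise distinct columns.

A nonempty family $\cF$ of $b$-local profiles defines a \emph{$b$-LCL property} $\cP$, which a code \emph{satisfies} if it contains some member of $\cF$. When discussing properties we assume $b\ge2$.\footnote{For $b=1$, the zero word shows that every linear code contains every profile. The threshold is then $0$ and there is nothing to prove.} The \emph{threshold rate} of $\cP$ is
\[
R_\cP=\min_{\cV\in\cF,\ U\in\Ldist}R_{\cV,U},
\qquad\text{where}\qquad
R_{\cV,U}=\max_{W\subsetneq U}\left\{1-\frac{\sum_{i=1}^n\bigl(\dim(V_i\cap U)-\dim(V_i\cap W)\bigr)}{n(\dim U-\dim W)}\right\}.
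\]
Here and below, $U$ and $W$ range over linear subspaces. Taking $W=\{0\}$ shows that $R_\cP\ge0$.

For real $x$, define the \emph{potential} of a subspace $U\subseteq\F_q^b$, and the maximum potential, by
\[
\phi_\cV(U,x)=x\dim U-\sum_{i=1}^n\bigl(\dim U-\dim(V_i\cap U)\bigr),
\qquad
\Phi_\cV(x)=\max_{U\subseteq\F_q^b}\phi_\cV(U,x).
\]
Directly from the definitions, $\Phi_\cV\ge0$ and
\begin{align}
\Phi_\cV(x)\le\Phi_\cV(x')&\le\Phi_\cV(x)+b(x'-x) &&\text{for } x\le x',\label{eq:lip}\\
\min_{W\subsetneq U}\frac{\phi_\cV(U,x)-\phi_\cV(W,x)}{\dim U-\dim W}&=x-nR_{\cV,U} &&\text{for } U\ne\{0\}.\label{eq:slope}
\end{align}

\section{Organization and Formal Statements of Main Results}

Fix a $b$-LCL property $\cP$ with profile family $\cF$, and fix $\eps>0$.

\subsection{The Result for Random Linear Codes}

In Section~\ref{sec:RLC} we express the two sides of the threshold in terms of potentials, and recall why $R_\cP$ is the threshold for RLCs.

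\begin{theorem}[Threshold for RLCs {\cite[Theorem 3.1]{LMS25}}]\label{thm:RLC}
Let $\cC$ be an RLC of rate $R$.
\begin{enumerate}
\item If $R\le R_\cP-\eps$, then $\Pr[\cC\text{ satisfies }\cP]\le|\cF|\cdot q^{b^2-\eps n}$.
\item If $R\ge R_\cP+\eps$, then $\Pr[\cC\text{ satisfies }\cP]\ge1-q^{b^2-\eps n}$.
\end{enumerate}
\end{theorem}

\subsection{The Equivalence Theorem}

In Sections~\ref{sec:RS} and~\ref{sec:dim} we show that random RS codes have the same threshold.

\begin{theorem}[Threshold for random RS codes]\label{thm:RS}
Let $\cC$ be a random RS code of rate $R=k/n$, and suppose that $\eps n\ge2b^2$.
\begin{enumerate}
\item If $R\le R_\cP-\eps$, then
\[
\Pr[\cC\text{ satisfies }\cP]\le|\cF|\cdot\left(\frac{2ebk}{\eps q}\right)^{\eps n-b}.
\]
\item If $R\ge R_\cP+\eps$, then
\[
\Pr[\cC\text{ satisfies }\cP]\ge1-\binom b2\left(\frac{2eb^2k}{\eps q}\right)^{\eps n/b-b}.
\]
\end{enumerate}
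\end{theorem}

\begin{remark}[Comparison with the original statement]\label{rem:original}
Put $\beta=(4b)^{4b}k/(\eps q)$. The hypotheses of \cite[Theorem 3.10]{LMS25} include $\eps n\ge2b(b+1)$ and $\beta<1$. Its two failure probabilities are
\[
|\cF|\,(2^b-1)\,\beta^{\eps n/(2b)}\qquad\text{and}\qquad\binom b2(2^b-1)\,\beta^{\eps n/(2b)}.
\]
Both bases in Theorem~\ref{thm:RS} are at most $\beta$, and both exponents are at least $\eps n/(2b)$. Hence Theorem~\ref{thm:RS} implies the original statement.
\end{remark}

\section{LCL Properties of Random Linear Codes}\label{sec:RLC}

The next lemma involves no randomness, and we use it for both ensembles.

\begin{lemma}[The two sides of the threshold]\label{lem:sides}
The following hold.
\begin{enumerate}
\item Let $R\le R_\cP-\eps$ and $\cV\in\cF$. There is a $b'$-local profile $\cV'$, with $1\le b'\le b$ and $\Phi_{\cV'}(k+\eps n)=0$, such that every linear code containing $\cV$ contains a nonzero matrix satisfying $\cV'$.
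\item Let $R\ge R_\cP+\eps$. There are $\cV\in\cF$ and $U\in\Ldist$ such that $\phi_\cV(W,k)\le\phi_\cV(U,k)-\eps n$ for all $W\subsetneq U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the second item, choose $\cV$ and $U$ with $R_{\cV,U}=R_\cP$ and apply \eqref{eq:slope} with $x=k$.

For the first, put $x=k+\eps n\le nR_\cP$. Among the subspaces maximizing $\phi_\cV(\cdot,x)$, let $W$ have least dimension. Every proper subspace of $W$ has strictly smaller potential. If $W\in\Ldist$, then \eqref{eq:slope} gives $x>nR_{\cV,W}\ge nR_\cP$, a contradiction. So $W\subseteq H_{uv}$ for some $u<v$.

Let $\pi:\F_q^b\to\F_q^{b'}$ be a linear surjection with kernel $W$, and let $\cV'=(\pi V_1,\dots,\pi V_n)$. Every subspace of $\F_q^{b'}$ equals $\pi U$ for some $U\supseteq W$. For such $U$, the space $\pi V_i\cap\pi U=\pi(V_i\cap U)$ has dimension $\dim(V_i\cap U)-\dim(V_i\cap W)$. Hence
\[
\phi_{\cV'}(\pi U,x)=\phi_\cV(U,x)-\phi_\cV(W,x)\le0,
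\]
and so $\Phi_{\cV'}(x)=0$.

Finally, suppose that a linear code contains a matrix with distinct columns that satisfies $\cV$. Some row of this matrix lies outside $H_{uv}$, and so outside $W$. Applying $\pi$ to every row gives a nonzero matrix satisfying $\cV'$. Its columns are linear combinations of the original columns, so they are codewords.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RLC}]
A fixed matrix with row span $W$ is contained in $\cC$ with probability $q^{-(n-k)\dim W}$. So, for any profile $\cV$, the expected number of matrices in $\cC$ that satisfy $\cV$ and have row span $W$ is at most $q^{\phi_\cV(W,k)}$. There are at most $q^{b^2}$ choices of $W$.

Below the threshold, take $\cV'$ from Lemma~\ref{lem:sides}(1). Every nonzero $W$ has $\phi_{\cV'}(W,k)\le-\eps n$, so a union bound over $W$ and over $\cV\in\cF$ proves the first item.

Above the threshold, take $\cV$ and $U$ from Lemma~\ref{lem:sides}(2). On the space of matrices whose $i$-th row lies in $V_i\cap U$ for all $i$, being contained in $\cC$ imposes at most $(n-k)\dim U$ linear equations. So $\cC$ always contains at least $q^{\phi_\cV(U,k)}$ such matrices. In expectation, at most $q^{b^2+\phi_\cV(U,k)-\eps n}$ of them have row span smaller than $U$. By Markov's inequality, with probability at least $1-q^{b^2-\eps n}$ one of them has row span $U$, and hence distinct columns.
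\end{proof}

\section{Random RS Codes Have the Same Threshold}\label{sec:RS}

For a $b$-local profile $\cV$ and $\alpha\in\F_q^n$, define the \emph{solution space}
\[
S(\cV,\alpha)=\{P\in\F_q^b[X]_{<k}\mid P(\alpha_i)\in V_i\text{ for all }i\in[n]\}.
\]
The matrices in the RS code that satisfy $\cV$ are exactly those with rows $P(\alpha_1),\dots,P(\alpha_n)$ for some $P\in S(\cV,\alpha)$.

A polynomial in $U[X]_{<k}$ is described by $k\dim U$ unknowns, and the $i$-th constraint imposes $\dim U-\dim(V_i\cap U)$ equations on it. Thus, for every $\alpha$ and $U$,
\begin{equation}\label{eq:count}
\dim\bigl(S(\cV,\alpha)\cap U[X]_{<k}\bigr)\ge\phi_\cV(U,k).
\end{equation}
In particular $\dim S(\cV,\alpha)\ge\Phi_\cV(k)$. Our main proposition is an approximate converse.

\begin{proposition}[Dimension of the solution space]\label{prop:dim}
Let $b,m\ge1$ be integers and let $\cV$ be a $b$-local profile. For uniform $\alpha\in\F_q^n$,
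\[
\Pr\bigl[\dim S(\cV,\alpha)>\Phi_\cV(k+b+m-1)\bigr]\le\binom nm\left(\frac{bk}q\right)^m\le\left(\frac{ebkn}{mq}\right)^m.
\]
\end{proposition}

We prove the proposition in Section~\ref{sec:dim}, after deriving the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:RS} given Proposition~\ref{prop:dim}]
In each item we may assume that the fraction in parentheses is less than $1$, since otherwise the bound is trivial.

\paragraph{Below the threshold.}
Let $m=\lfloor\eps n\rfloor-b+1$, so that $m\ge\eps n-b\ge\eps n/2$. Fix $\cV\in\cF$ and take $\cV'$ from Lemma~\ref{lem:sides}(1). Since $k+b'+m-1\le k+\eps n$, we have $\Phi_{\cV'}(k+b'+m-1)=0$. If $\cC$ contains $\cV$, then $\dim S(\cV',\alpha)>0$. By Proposition~\ref{prop:dim}, this has probability at most
\[
\left(\frac{ebkn}{mq}\right)^m\le\left(\frac{2ebk}{\eps q}\right)^{\eps n-b}.
\]
A union bound over $\cF$ proves the first item.

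\paragraph{Above the threshold.}
Let $m=\lceil\eps n/b\rceil-b$, so that $m\ge\eps n/b-b\ge\eps n/(2b)$ and $b(b+m-1)<\eps n$. Take $\cV$ and $U$ from Lemma~\ref{lem:sides}(2), and put $N=\phi_\cV(U,k)$.

For $u<v$, let $Z=U\cap H_{uv}$ and define the profile $\cV^{uv}=(V_1\cap Z,\dots,V_n\cap Z)$. Since $U\in\Ldist$, we have $Z\subsetneq U$. Using $k\le n$, every $W\subseteq\F_q^b$ satisfies
\[
\phi_{\cV^{uv}}(W,k)=\sum_{i=1}^n\dim(V_i\cap Z\cap W)-(n-k)\dim W\le\phi_\cV(Z\cap W,k)\le N-\eps n.
\]
By \eqref{eq:lip}, it follows that $\Phi_{\cV^{uv}}(k+b+m-1)\le N-\eps n+b(b+m-1)<N$. Proposition~\ref{prop:dim} now shows that $\dim S(\cV^{uv},\alpha)\le N-1$ for all $u<v$, except with probability at most
\[
\binom b2\left(\frac{ebkn}{mq}\right)^m\le\binom b2\left(\frac{2eb^2k}{\eps q}\right)^{\eps n/b-b}.
\]

Suppose that all these dimension bounds hold. By \eqref{eq:count}, at least $q^N$ elements of $S(\cV,\alpha)$ have coefficients in $U$. If one of them gives a matrix whose columns $u$ and $v$ are equal, then it belongs to $S(\cV^{uv},\alpha)$. This accounts for at most $\binom b2q^{N-1}$ of them. Since $\eps\le R\le1$, we have $q>2eb^2k/\eps>\binom b2$. So some solution gives a matrix with pairwise distinct columns, and $\cC$ contains $\cV$.
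\end{proof}

\section{On the Dimension of the Solution Space---Proof of Proposition~\ref{prop:dim}}\label{sec:dim}

Let $\K=\F_q(Y_1,Y_2,\dots)$ be the field of rational functions in countably many indeterminates, and put $Y=(Y_1,\dots,Y_n)$. For a subspace $V\subseteq\F_q^b$, let $\ol V\subseteq\K^b$ be its $\K$-span. Passing to $\K$-spans preserves dimensions and intersections. For $y\in\K^n$ and $d\ge1$, define the $\K$-vector space
\[
S_d(\cV,y)=\{P\in\K^b[X]_{<d}\mid P(y_i)\in\ol{V_i}\text{ for all }i\in[n]\}.
\]
Each $V_i$ is cut out by at most $b$ linear forms over $\F_q$. So $S_d(\cV,y)$ is the kernel of a matrix with $bd$ columns, in which the $i$-th constraint contributes at most $b$ rows. The entries of these rows are fixed polynomials over $\F_q$, of degree less than $d$, evaluated at $y_i$. Rank is unchanged by field extension, so $\dim_\K S_k(\cV,\alpha)=\dim_{\F_q}S(\cV,\alpha)$ for $\alpha\in\F_q^n$.

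\begin{lemma}[Indeterminate points]\label{lem:generic}
Every $b$-local profile $\cV$ satisfies $\dim S_k(\cV,Y)\le\Phi_\cV(k+b)$.
\end{lemma}

We first deduce the proposition, and then prove the lemma.

\subsection{If Indeterminate Points Give Few Solutions Then So Do Random Points}

\begin{proof}[Proof of Proposition~\ref{prop:dim} given Lemma~\ref{lem:generic}]
Put $D=\Phi_\cV(k+b+m-1)$. We may assume that $D<bk$, since otherwise the event in question is empty. For $J\subseteq[n]$, let $\cV_J$ be obtained from $\cV$ by deleting the constraints in $J$, that is, by replacing $V_j$ with $\F_q^b$ for each $j\in J$. For $0\le t\le n$, let
\[
s(J,t)=\dim S_k\bigl(\cV_J,(\alpha_1,\dots,\alpha_t,Y_{t+1},\dots,Y_n)\bigr).
\]
Our goal is to bound $\Pr[s(\emptyset,n)>D]$. Deleting one constraint raises the potential of $U$ by at most $\dim U$, so Lemma~\ref{lem:generic} gives
\begin{equation}\label{eq:start}
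s(J,0)\le\Phi_{\cV_J}(k+b)\le\Phi_\cV(k+b+|J|)\le D\qquad\text{whenever }|J|<m.
\end{equation}
Call $t\in[n]$ \emph{faulty for $J$} if $s(J,t-1)\le D<s(J,t)$. For fixed $J$ and $t$, this event is determined by $\alpha_1,\dots,\alpha_t$.

\paragraph{A given index is rarely faulty.}
Fix $J$ and $t$, and condition on any values of $\alpha_1,\dots,\alpha_{t-1}$ for which $s(J,t-1)\le D$. The matrix of the corresponding linear system has a nonzero minor $\Delta\in\F_q[Y_t,\dots,Y_n]$ of order $bk-D$. The variable $Y_t$ occurs in at most $b$ rows, so $\Delta$ has degree less than $bk$ in $Y_t$. If $t$ is faulty for $J$, then $\Delta$ becomes the zero polynomial on substituting $Y_t=\alpha_t$. Fewer than $bk$ values of $\alpha_t$ have this effect. Hence
\begin{equation}\label{eq:fault}
\Pr[t\text{ is faulty for }J\mid\alpha_1,\dots,\alpha_{t-1}]\le bk/q.
\end{equation}

\paragraph{A large solution space forces many faulty indices.}
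Suppose that $s(\emptyset,n)>D$. We construct $t_1>t_2>\dots>t_m$ such that each $t_j$ is faulty for $J_j=\{t_1,\dots,t_{j-1}\}$. By \eqref{eq:start}, some $t_1$ is faulty for $J_1=\emptyset$. Given $t_1,\dots,t_j$ with $j<m$, we have
\[
s(J_{j+1},t_j-1)=s(J_{j+1},t_j)\ge s(J_j,t_j)>D.
\]
The equality holds because constraint $t_j$ has been deleted, and the first inequality holds because deleting a constraint only adds solutions. On the other hand, $s(J_{j+1},0)\le D$ by \eqref{eq:start}. So some $t_{j+1}\le t_j-1$ is faulty for $J_{j+1}$.

\paragraph{The union bound.}
There are $\binom nm$ decreasing sequences of length $m$ in $[n]$. Fix one, which also fixes the sets $J_j$, and reveal $\alpha_1,\dots,\alpha_n$ in order. The $m$ events ``$t_j$ is faulty for $J_j$'' are decided at distinct steps. By \eqref{eq:fault}, they all occur with probability at most $(bk/q)^m$. This proves the first inequality of the proposition, and the second follows from $\binom nm\le(en/m)^m$.
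\end{proof}

\subsection{Indeterminate Points Give Few Solutions---Proof of Lemma~\ref{lem:generic}}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
We omit $\cV$ from the notation. Call $y\in\K^n$ \emph{generic} if its entries are algebraically independent over $\F_q$. Let
\[
W_d(y)=\{P(0)\mid P\in S_d(y)\}\subseteq\K^b.
\]
Gaussian elimination over $\F_q(Y_1,\dots,Y_n)$ computes the reduced row echelon basis $E_d(Y)$ of $W_d(Y)$. This is a matrix of rational functions in $Y_1,\dots,Y_n$. If $y$ is generic, then $Y_i\mapsto y_i$ is an embedding of fields, so the same computation shows that $E_d(y)$ is the reduced row echelon basis of $W_d(y)$. In particular, $\dim W_d(y)$ is the same for all generic $y$.

The chain $W_k(Y)\subseteq W_{k+1}(Y)\subseteq\dots\subseteq W_{k+b+1}(Y)$ has $b+1$ inclusions, and at most $b$ of them are strict. Fix $d$ with $k\le d\le k+b$ and $W_d(Y)=W_{d+1}(Y)$. For $i\in[n]$, let $Y^{(i)}$ be the generic tuple obtained from $Y$ by replacing $Y_i$ with $Y_{n+1}$.

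\paragraph{Moving one point.}
If $P\in S_d(Y^{(i)})$, then $(1-X/Y_i)\cdot P$ belongs to $S_{d+1}(Y)$. Indeed, it vanishes at $Y_i$, and at every other $Y_j$ its value is a scalar multiple of $P(Y_j)\in\ol{V_j}$. Its value at $0$ is $P(0)$. Therefore
\[
W_d(Y^{(i)})\subseteq W_{d+1}(Y)=W_d(Y).
\]
The dimensions agree, so equality holds, and $E_d(Y)=E_d(Y^{(i)})$. Thus no entry of $E_d(Y)$ depends on $Y_i$. As this is true for every $i$, all entries lie in $\F_q$. Let $U\subseteq\F_q^b$ be the row span of this constant matrix. Then $W_d(y)=\ol U$ for every generic $y$.

\paragraph{Moving all points together.}
Let $y$ be generic, and let $z$ be one of the infinitely many indeterminates of $\K$ that do not occur in $y$. Then $y'=(y_1-z,\dots,y_n-z)$ is generic, and $P(X)\mapsto P(X+z)$ is a bijection from $S_d(y)$ to $S_d(y')$. Hence
\begin{equation}\label{eq:values}
\{P(z)\mid P\in S_d(y)\}=W_d(y')=\ol U.
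\end{equation}
So if $P\in S_d(y)$ and $\ell$ is a linear form vanishing on $\ol U$, the polynomial $\ell(P)$ has infinitely many roots and must be zero. This shows that $S_d(y)\subseteq\ol U[X]_{<d}$ for every generic $y$.

\paragraph{Counting.}
It follows that $S_d(Y)$ is the kernel of the linear map
\[
T:\ol U[X]_{<d}\longrightarrow\bigoplus_{i=1}^n\ol U\big/\bigl(\ol{V_i}\cap\ol U\bigr),
\qquad P\longmapsto\bigl(P(Y_1),\dots,P(Y_n)\bigr).
\]
This map is surjective. To see this, fix $i\in[n]$ and $u\in\ol U$. Applying \eqref{eq:values} with $y=Y^{(i)}$ and $z=Y_i$ gives a polynomial $P\in S_d(Y^{(i)})\subseteq\ol U[X]_{<d}$ with $P(Y_i)=u$. Then $T(P)$ is the class of $u$ in the $i$-th summand and zero in all others. By rank--nullity,
\[
\dim S_k(Y)\le\dim S_d(Y)=d\dim U-\sum_{i=1}^n\bigl(\dim U-\dim(V_i\cap U)\bigr)=\phi_\cV(U,d)\le\Phi_\cV(k+b).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:RS}. The following example, which is not needed for the proof, shows that $\Phi_\cV(k+b)$ cannot be replaced by $\Phi_\cV(k)$ in Lemma~\ref{lem:generic}.

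\begin{example}\label{ex:shift}
Let $n=6$ and $k=3$, and identify $\F_q^4$ with $\F_q^2\otimes\F_q^2$. Take pairwise independent $a_1,a_2,a_3\in\F_q^2$, and for $i\in[3]$ let $V_i=a_i\otimes\F_q^2$ and $V_{3+i}=\F_q^2\otimes a_i$. Within each of these two triples, any two spaces meet trivially. So each triple contributes at most $\frac32\dim U$ to $\sum_i\dim(V_i\cap U)$, and $\Phi_\cV(3)=0$.

However, three linear equations in four unknowns have a nonzero solution. So there are nonzero $p,r\in\K^2[X]_{<2}$ such that $p(Y_i)$ and $r(Y_{3+i})$ are multiples of $a_i$ for each $i\in[3]$. Then $p\otimes r$ is a nonzero element of $S_3(\cV,Y)$.
\end{example}

\begin{thebibliography}{MRRSW20}

\bibitem[AGL24]{AGL24}
O.~Alrabiah, V.~Guruswami and R.~Li.
Randomly punctured Reed--Solomon codes achieve list-decoding capacity over linear-sized fields.
In \emph{STOC}, 2024.

\bibitem[BCDZ25]{BCDZ25}
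J.~Brakensiek, Y.~Chen, M.~Dhar and Z.~Zhang.
From random to explicit via subspace designs with applications to local properties and matroids.
arXiv:2510.13777, 2025.

\bibitem[BGM23]{BGM23}
J.~Brakensiek, S.~Gopi and V.~Makam.
Generic Reed--Solomon codes achieve list-decoding capacity.
In \emph{STOC}, 2023.

\bibitem[GGSW26]{GGSW26}
R.~Goyal, V.~Guruswami, Y.~Sun and M.~Wootters.
Improved LCL equivalences and curve decoding alphabet sizes.
arXiv:2610.38862, 2026.

\bibitem[GM75]{GM75}
H.~Grauert and G.~M\"ulich.
Vektorb\"undel vom Rang 2 \"uber dem $n$-dimensionalen komplex-projektiven Raum.
\emph{Manuscripta Mathematica} 16, 1975.

\bibitem[GZ23]{GZ23}
Z.~Guo and Z.~Zhang.
Randomly punctured Reed--Solomon codes achieve the list decoding capacity over polynomial-size alphabets.
In \emph{FOCS}, 2023.

\bibitem[LMS25]{LMS25}
M.~Levi, J.~Mosheiff and N.~Shagrithaya.
Random Reed--Solomon codes and random linear codes are locally equivalent.
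In \emph{FOCS}, 2025. arXiv:2406.02238.

\bibitem[Lov18]{Lov18}
S.~Lovett.
MDS matrices over small fields: A proof of the GM-MDS conjecture.
In \emph{FOCS}, 2018. arXiv:1803.02523.

\bibitem[MRRSW20]{MRRSW20}
J.~Mosheiff, N.~Resch, N.~Ron-Zewi, S.~Silas and M.~Wootters.
LDPC codes achieve list decoding capacity.
In \emph{FOCS}, 2020.

\bibitem[OSS80]{OSS80}
C.~Okonek, M.~Schneider and H.~Spindler.
\emph{Vector Bundles on Complex Projective Spaces}.
Birkh\"auser, 1980.

\bibitem[YH19]{YH19}
H.~Yildiz and B.~Hassibi.
Optimum linear codes with support-constrained generator matrices over small fields.
\emph{IEEE Transactions on Information Theory} 65(12), 2019.

\bibitem[YZ26]{YZ26}
C.~Yuan and R.~Zhu.
Thresholds for local coordinate-wise linear properties of random one-point AG codes.
arXiv:2610.12019, 2026.

\end{thebibliography}

\appendix
\section{Random RS Codes with Distinct Evaluation Points}

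Suppose that $q\ge n$ and that $\alpha_1,\dots,\alpha_n$ are drawn without repetition. The distribution of $\alpha$ enters the proof only through \eqref{eq:fault}. Given the earlier points, $\alpha_t$ is uniform on at least $q-n+1$ values, so \eqref{eq:fault} holds with $bk/(q-n+1)$ on the right. Therefore Proposition~\ref{prop:dim} and Theorem~\ref{thm:RS} hold in this model with $q-n+1$ in place of $q$ in their probability bounds.

\end{document}
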